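\documentclass[10pt, reqno]{amsart}
\usepackage{fullpage, amsfonts, amsmath, amssymb}

\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}

\newcommand{\irr}[1]{\textsf{Irrep}(#1)}
\newcommand{\triv}{\textsf{triv}}
\newcommand{\Vr}{V^{\mathrm{reg}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eu}{\mathbf{eu}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Catalan Numbers from Polynomial Solutions of the KZ Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gordon and Griffeth on the $q$-Fuss-Catalan numbers of an irreducible complex reflection group, and of its Galois twisted form. In place of an equivalence of highest weight categories we use a single polynomial solution of the Knizhnik-Zamolodchikov equation, whose existence follows by counting the degree of a Wronskian.
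\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reflection groups}
Let $V$ be a complex vector space of dimension $n$, and let $W\subset\GL(V)$ be a non-trivial finite group which is generated by pseudo-reflections and acts irreducibly. Write $\A$ for the set of reflecting hyperplanes. For $H\in\A$ choose a linear form $\alpha_H$ with kernel $H$, let $W_H$ be the pointwise stabiliser of $H$, and let $e_H=|W_H|$. Put
\[ a_H=\sum_{w\in W_H}(1-w),\qquad z=\sum_{H\in\A}a_H. \]
Thus $a_H/e_H$ is an idempotent and $z$ is central in $\Z W$. On $U\in\irr{W}$, and also on $U^*$, the element $z$ acts by the integer $c_U$ given by
\begin{equation}\label{cU}
c_U\dim U=\sum_{H\in\A}e_H\rk(a_H|_U).
\end{equation}
The {\it generalised Coxeter number} is $h=c_V=\frac1n\sum_He_H$.

\subsection{Exponents}
Let $P=\C[V]$. The invariant ring $P^W$ is a polynomial ring on generators of degrees $d_1,\dots,d_n$. As a graded $P^W$-module and $W$-module, $P$ is the tensor product of $P^W$ with the coinvariant algebra, which affords the regular representation. The degrees in which $U\in\irr W$ occurs in the coinvariant algebra are its {\it exponents} $e_1(U),\dots,e_{\dim U}(U)$.

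\subsection{$q$-Fuss-Catalan numbers}\label{main}
Let $\Psi$ be the permutation of $\irr W$ which records how Knizhnik-Zamolodchikov (KZ) monodromy changes when the parameter is increased by $1$. It goes back to Opdam \cite{Opd}, and is recalled in \ref{twists}. With $[i]_q=(1-q^i)/(1-q)$, Gordon and Griffeth define
\[ C_W^{(m)}(q)=\prod_{i=1}^n\frac{[mh+1+e_i(\Psi^m(V^*)^*)]_q}{[d_i]_q}. \]
Our purpose is to reprove their main result, \cite[Theorem 1.6]{GG}.

\begin{theorem}
For each integer $m\geq0$ we have $C_W^{(m)}(q)\in\mathbb N[q]$. Moreover:
\begin{enumerate}
\item there is a homogeneous system of parameters of degree $mh+1$ in $P$, spanning a $W$-module $\Theta\cong\Psi^m(V^*)$, and $(P/(\Theta))^W$ has Hilbert series $C_W^{(m)}(q)$;
\item $P/(\Theta)$ is the simple module $L_{m+1/h}(\triv)$ of the rational Cherednik algebra, and $C_W^{(m)}(q)$ is the graded character of the finite dimensional simple module $eL_{m+1/h}(\triv)$ of its spherical subalgebra.
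\end{enumerate}
\end{theorem}

In \cite{GG}, parts (1) and (2) are proved assuming that the Hecke algebra of $W$ is free of rank $|W|$. This has since been established using the classification, see \cite[Theorem 1.3]{Eti}. Our proof of Theorem \ref{main} uses neither freeness nor the classification.

\subsection{Galois twists}
The same argument proves \cite[Theorem 2.11]{GG}, where $mh+1$ is replaced by any positive integer $r$ coprime to $h$; see Theorem \ref{general}. That statement involves a more general permutation of $\irr W$. We use freeness only to know that this permutation is defined.

\subsection{Earlier work}
For real groups such results begin with \cite{BEG, Gor}. The proof in \cite{GG} starts from the one dimensional module at parameter $1/h$ and transports its resolution to parameter $r/h$. It relies on the deformed category $\mathcal O$ and KZ functor of \cite{GGOR}, on the $1$-faithfulness of that functor, and on Rouquier's uniqueness theorem for highest weight covers \cite{Rou}. The recent account of Stack and Williams \cite{SW} still takes the system of parameters from this equivalence. It does, however, compute the Hilbert series of the invariants without the theorem of Orlik and Solomon used in \cite{GG}, and we adopt that computation. Finite dimensionality of $L_c(\triv)$ can also be decided by means of Schur elements \cite{GJ}.

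\subsection{The argument}
At parameter $1/h$ the identity map of $V$ solves the KZ equation, and it is fixed by monodromy. There are then three steps.
\begin{enumerate}
\item[(a)] KZ monodromy representations satisfy a stability inequality (Lemma \ref{stable}). This carries the fixed vector to parameter $r/h$, where it is a polynomial map $F$ of degree $r$.
\item[(b)] The order of vanishing of $F$ at any point is divisible by $r$, so $F$ vanishes only at $0$ (Lemma \ref{zeros}).
\item[(c)] The quotient of $P$ by the components of $F$ has dimension $r^n$, and the dimension of each submodule is divisible by $r^n$ (Lemma \ref{divisible}).
\end{enumerate}
Apart from textbook analysis and invariant theory, we quote only the definitions and first properties collected in \ref{rca} and \ref{kz}.

Each step has antecedents. The Wronskian of a full basis of solutions is computed in \cite[Corollary 3.8]{Opd}, and we run that computation for a submodule. The resulting inequality is modelled on slope stability of parabolic bundles, which is used for hyperplane arrangements in \cite{dBP}. Singular polynomials for real groups are obtained from a related differential equation in \cite{FS}. Step (b) is close in spirit to the finite dimensionality criterion of \cite{GGJL}, which also passes to the stabiliser of a point. Step (c) exploits, as \cite{BEG} does, the absence of a pole at $q=1$ in a character.

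\subsection{Layout of the paper}
Section 2 contains the proofs of Theorems \ref{main} and \ref{general}. In Section 3 we check that the permutations occurring in their statements are well defined, so as not to depend on \cite{GGOR} for this. Subsection numbers in \cite{GG} refer to its arXiv version.

\section{Proofs}

\subsection{Rational Cherednik algebras}\label{rca}
We refer to \cite{DO, GGOR} for this subsection. For $c\in\C$, the algebra $\HH_c$ is generated by $P$, $W$ and commuting elements $y\in V$, which act on $P$ as the Dunkl operators
\[ \partial_y-c\sum_{H\in\A}\frac{\alpha_H(y)}{\alpha_H}\,a_H. \]
The parameter $k$ of \cite[Section 2]{GG} is $-c$. The spherical subalgebra is $e\HH_ce$, where $e=|W|^{-1}\sum_{w\in W} w$.

For a $W$-module $E$, the standard module $\Delta_c(E)$ is induced from $E$ with each $y$ acting by zero. It equals $P\otimes E$, with $W$ acting diagonally and
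\begin{equation}\label{action}
y\cdot f=\partial_yf-c\sum_{H\in\A}\frac{\alpha_H(y)}{\alpha_H}\bigl(a_Hf-(1\otimes a_H)f\bigr)\qquad(f\in P\otimes E).
\end{equation}
The unique simple quotient of $\Delta_c(\triv)=P$ is $L_c(\triv)$. Let $\eu=\sum_ix_iy_i+cz$, where $\{x_i\}$ and $\{y_i\}$ are dual bases of $V^*$ and $V$. By \eqref{action}, $\eu$ acts on $P_d\otimes U\subset\Delta_c(U)$ by $d+c\,c_U$ for $U\in\irr W$. Graded characters are taken with respect to $\eu$.

\subsection{The KZ equation}\label{kz}
Let $\Vr=V\setminus\bigcup_HH$, fix $v_0\in\Vr$, and let $B=\pi_1(\Vr/W,v_0)$. For $U\in\irr W$ consider the equation
\begin{equation}\label{KZ}
\partial_yF=c\sum_{H\in\A}\frac{\alpha_H(y)}{\alpha_H}\,a_HF\qquad(y\in V)
\end{equation}
for a holomorphic function $F$ with values in $U^*$. It is integrable and $W$-equivariant \cite[Theorem 3.2]{Opd}. Let $M_c(U)$ be the space of germs of solutions at $v_0$, which evaluation at $v_0$ identifies with $U^*$. Taking $y$ to be the Euler vector field shows that every solution is homogeneous of degree $c\,c_U$.

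If $b\in B$ is represented by a path from $v_0$ to $wv_0$, continue $F$ along the path and set $(bF)(x)=w^{-1}F(wx)$. With paths composed in the appropriate order, this makes $M_c(U)$ a $B$-module. Its matrices are entire functions of $c$ \cite[Theorem 3.6]{Opd}. A $B$-fixed vector is the same thing as a single-valued, $W$-equivariant solution on $\Vr$.

Call a point of $H$ {\it general} if it lies on no other hyperplane of $\A$. A {\it meridian} $\gamma_H$ is a loop in $\Vr$ which approaches a general point of $H$, turns once positively around $H$, and returns the same way. The meridians generate $\pi_1(\Vr)=\ker(B\to W)$, and any two meridians around the same $H$ are conjugate.

We shall twice use the following consequence of Hartogs' theorem. Suppose that a non-zero holomorphic function on $\Vr$ is homogeneous of degree $\lambda$ and extends across the general points of every $H$. Then it is entire, so $\lambda\in\Z_{\geq0}$ and the function is a polynomial.

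\subsection{The permutations}\label{twists}
Let $R=\C[[t]]$ and $K=\C((t))$. Expanding the matrices of $M_{c+t/2\pi i}(U)$ in powers of $t$ gives an $RB$-module $\widetilde M_c(U)$, free over $R$, whose reduction modulo $t$ is $M_c(U)$. Let $g\in\Aut(\C)$ act on $R$ coefficientwise, and write ${}^gM$ for the module obtained by applying $g$ to the matrices of $M$. If $g(e^{2\pi ic})=e^{2\pi ic'}$, the permutation $\phi=\phi^g_{c,c'}$ of $\irr W$ is defined by an isomorphism of $KB$-modules
\begin{equation}\label{phi}
K\otimes_R{}^g\widetilde M_c(U)\cong K\otimes_R\widetilde M_{c'}(\phi(U)).
\end{equation}
The permutation $\phi^{\id}_{c,c+1}$ does not depend on $c$. It is $\Psi$, and $\phi^{\id}_{c,c+m}=\Psi^m$; see Section 3.

These are the permutations of \cite[2.6, 2.12 and 2.16]{GG}. The $B$-modules used there differ from ours by dualising and tensoring with a linear character of $B$, which does not affect \eqref{phi}. Our requirement that $g$ fix $t$ agrees with the formula for $\phi$ in \cite[2.16]{GG}.

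\subsection{Local solutions}\label{local}
For a finite dimensional $B$-module $A$, let $\mu_H(A)$ be the number of eigenvalues of $\gamma_H$ on $A$ that differ from $1$, counted with multiplicity.

\begin{lemma}
Suppose $ce_H\notin\Z$. Then $\gamma_H$ is diagonalisable on $M_c(U)$, its eigenvalues lie in $\{1,e^{2\pi ice_H}\}$, and $\mu_H(M_c(U))=\rk(a_H|_U)$. Let $p$ be the general point approached by $\gamma_H$. Near $p$, eigenvectors for $1$ are holomorphic, and eigenvectors for $e^{2\pi ice_H}$ are $\alpha_H^{ce_H}$ times a holomorphic function.
\end{lemma}

\begin{proof}
On a line through $p$ transverse to $H$, with coordinate $s=\alpha_H$, equation \eqref{KZ} reads $sF'=(ca_H+O(s))F$. The eigenvalues of $ca_H$ lie in $\{0,ce_H\}$, so no two differ by a non-zero integer. Hence there is a fundamental solution $G(s)s^{ca_H}$ with $G$ holomorphic and invertible. In the directions $y\in H$ the coefficients of \eqref{KZ} are holomorphic near $p$. Transporting in these directions gives a fundamental solution $G(x)\alpha_H(x)^{ca_H}$, with $G$ holomorphic and invertible near $p$. The assertions can be read off from it.
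\end{proof}

\subsection{Stability}\label{stable}
Put $\delta(A)=\sum_He_H\mu_H(A)$. This is additive on exact sequences and is unchanged by twisting with $g$.

\begin{lemma}
Let $c$ be a positive real number with $ce_H\notin\Z$ for all $H$. Then $\delta(M_c(U))=c_U\dim U$, and every non-zero proper submodule $A\subset M_c(U)$ satisfies $\delta(A)<c_U\dim A$.
\end{lemma}

\begin{proof}
The equality follows from \eqref{cU} and Lemma \ref{local}. Let $F_1,\dots,F_d$ be a basis of a non-zero submodule $A$, and consider the $\wedge^dU^*$-valued function
\[ \omega=F_1\wedge\dots\wedge F_d\cdot\prod_{H\in\A}\alpha_H^{-ce_H\mu_H(A)}. \]
It is non-zero and homogeneous of degree $c\,(d\,c_U-\delta(A))$. Up to a scalar it does not depend on the basis. Given a meridian $\gamma_H$, choose the $F_j$ to be eigenvectors of $\gamma_H$. Lemma \ref{local} then shows that $\omega$ is fixed by $\gamma_H$ and is holomorphic at the general point which $\gamma_H$ approaches. As this applies to every meridian, $\omega$ is single-valued and hence, by \ref{kz}, a polynomial. Since $c>0$, we get $\delta(A)\leq d\,c_U$.

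If equality holds then $\omega$ is constant. The subspace $E\subset U^*$ spanned by $F_1(v),\dots,F_d(v)$ is then independent of $v$ and of the path of continuation. For $F\in A$ and $b,w$ as in \ref{kz}, both $F(wv_0)$ and $(bF)(v_0)=w^{-1}F(wv_0)$ lie in $E$, and the vectors $F(wv_0)$ exhaust $E$. So $E$ is $W$-stable. Therefore $E=U^*$ and $A=M_c(U)$.
\end{proof}

\subsection{}\label{iso}
Stability allows us to set $t=0$ in \eqref{phi}.

\begin{proposition}
Let $c,c'$ be positive real numbers with $g(e^{2\pi ic})=e^{2\pi ic'}$ and $ce_H\notin\Z$ for all $H$, and let $\phi=\phi^g_{c,c'}$. Then ${}^gM_c(U)\cong M_{c'}(\phi(U))$, and each $a_H$ has the same rank on $\phi(U)$ as on $U$.
\end{proposition}

\begin{proof}
Note that $c'e_H\notin\Z$ too. Put $M={}^gM_c(U)$ and $M'=M_{c'}(\phi(U))$. By \eqref{phi} these have the same dimension, and $\gamma_H$ has the same characteristic polynomial on both. Lemma \ref{local} gives the equality of ranks, and then \eqref{cU} gives $c_{\phi(U)}=c_U$.

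Multiply the isomorphism \eqref{phi} by a power of $t$ so that its matrix has entries in $R$, not all in $tR$. Reduction modulo $t$ yields a non-zero homomorphism $f\colon M\to M'$. If $f$ is not bijective, then $\ker f$ and $\im f$ are non-zero proper submodules. Lemma \ref{stable} applies to both $M$ and $M'$, and gives
\[ c_U\dim U=\delta(M)=\delta(\ker f)+\delta(\im f)<c_U(\dim\ker f+\dim\im f)=c_U\dim U. \]
This is absurd.
\end{proof}

\subsection{A polynomial solution}\label{solution}
For the rest of this section, $r$ is a positive integer coprime to $h$, and $g\in\Aut(\C)$ sends $e^{2\pi i/h}$ to $e^{2\pi ir/h}$. We fix
\[ c=r/h,\qquad \phi=\phi^g_{1/h,\,r/h},\qquad U=\phi(V^*). \]
By \eqref{phi}, $\dim U=n$.

\begin{lemma}
Each $a_H$ has rank one on $U$, and \eqref{KZ} has a non-zero $W$-equivariant solution $F\colon V\to U^*$ which is a homogeneous polynomial of degree $r$.
\end{lemma}

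\begin{proof}
For $v\in\Vr$ we have $\frac{\alpha_H(y)}{\alpha_H(v)}a_Hv=a_Hy$, and $\sum_Ha_Hy=hy$. So the identity map of $V$ is a $B$-fixed vector of $M_{1/h}(V^*)$. Hence ${}^gM_{1/h}(V^*)$ also has a non-zero fixed vector.

Suppose $n\geq2$. We claim that $e_H<h$ for all $H$. The operators $a_{H'}$ are positive semidefinite for a $W$-invariant Hermitian form on $V$. So for a unit vector $u$ orthogonal to $H$,
\[ h=\sum_{H'\in\A}(a_{H'}u,u)\geq(a_Hu,u)=e_H. \]
Equality would mean that $u$ lies on every $H'\neq H$, making $\C u$ stable under $W$. This proves the claim.

It follows that neither $e_H/h$ nor $ce_H$ is an integer. By Proposition \ref{iso}, each $a_H$ has rank one on $U$, so that $c_U=h$, and $M_c(U)$ has a non-zero fixed vector $F$. By Lemma \ref{local}, $F$ extends across the general points of every $H$. It is therefore a polynomial, of degree $c\,c_U=r$.

Suppose $n=1$, so that $\A=\{H\}$ and $e_H=h$. Clearly $\phi$ fixes $\triv$, so $U\neq\triv$ and $a_H$ acts on $U$ by $h$. Thus $M_c(U)$ is spanned by $F=\alpha_H^ru$ with $0\neq u\in U^*$. For one dimensional modules \eqref{phi} is an equality of characters, so $M_c(U)\cong{}^gM_{1/h}(V^*)$ is trivial and $F$ is equivariant.
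\end{proof}

\subsection{Zeros}\label{zeros}
We now use the coprimality of $r$ and $h$ to locate the zeros of $F$.

\begin{lemma}
$F$ vanishes only at the origin.
\end{lemma}

\begin{proof}
Suppose $F(v)=0$. Let $F_k$ be the lowest non-zero homogeneous component of $x\mapsto F(v+x)$, so that $1\leq k\leq r$, and choose $x\in\Vr$ with $F_k(x)\neq0$. By \eqref{KZ},
\[ s\frac{d}{ds}F(v+sx)=\frac rh\sum_{H\in\A}\frac{s\,\alpha_H(x)}{\alpha_H(v)+s\,\alpha_H(x)}\,a_HF(v+sx). \]
As $s\to0$, the fraction inside the sum tends to $1$ if $v\in H$ and to $0$ otherwise. Comparing coefficients of $s^k$ shows that $kh/r$ is an eigenvalue of $\sum_{H\ni v}a_H\in\Z W$. It is therefore an algebraic integer, and so $r$ divides $k$.

Hence $k=r$. This says that $F(v+x)=F(x)$ for all $x$, so $\partial_vF=0$. But $\{y\in V:\partial_yF=0\}$ is a $W$-stable subspace, and it is proper because $F$ is not constant. Thus $v=0$.
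\end{proof}

\subsection{Dimensions}\label{divisible}
Call a graded $\HH_c$-module $N=\bigoplus_{d\geq0}N_d$ {\it normalised} if each $N_d$ is finite dimensional and $\eu$ acts on $N_d$ by $d$. For example, $P$ is normalised. Submodules and quotients of normalised modules are graded by $\eu$, and so are normalised.

\begin{lemma}
The dimension of a finite dimensional normalised module is divisible by $r^n$.
\end{lemma}

\begin{proof}
We first show that $(1-q)^n\Hilb(N)\in\Z[[q^r]]$ for every normalised $N\neq0$. Let $E=N_d$ be the lowest non-zero component. It is killed by every $y$, so $cz$ acts on it by $d$. Thus $dh=rc_{U'}$ for each constituent $U'$ of $E$, and $r$ divides $d$.

With $E$ placed in degree $d$, the module $\Delta_c(E)$ is normalised. The kernel $N'$ and cokernel $N''$ of the natural map $\Delta_c(E)\to N$ vanish in degrees at most $d$, and
\[ (1-q)^n\Hilb(N)=q^d\dim E+(1-q)^n\bigl(\Hilb(N'')-\Hilb(N')\bigr). \]
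Descending induction on $d$ proves the assertion modulo any given power of $q$, which suffices.

If $N$ is finite dimensional, we obtain $(1-q)^n\Hilb(N)=p(q^r)$ with $p\in\Z[s]$. Then $p$ vanishes to order at least $n$ at $s=1$, so $p=(1-s)^np_1$ with $p_1\in\Z[s]$. Hence $\Hilb(N)=[r]_q^n\,p_1(q^r)$ and $\dim N=r^np_1(1)$.
\end{proof}

\subsection{Catalan numbers}\label{general}
We can now prove the general statement, which contains \cite[Theorem 2.11]{GG}.

\begin{theorem}
Let $r$, $g$, $c=r/h$ and $U=\phi(V^*)$ be as in \ref{solution}.
\begin{enumerate}
\item There is a homogeneous system of parameters of degree $r$ spanning a $W$-module $\Theta\cong U$, and $L_c(\triv)=P/(\Theta)$. In particular, $\dim L_c(\triv)=r^n$.
\item There is an exact sequence of $\HH_c$-modules
\[ 0\to\Delta_c(\wedge^nU)\to\dots\to\Delta_c(\wedge^2U)\to\Delta_c(U)\to\Delta_c(\triv)\to L_c(\triv)\to0. \]
\item The $e\HH_ce$-module $eL_c(\triv)=(P/(\Theta))^W$ is simple, with Hilbert series
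\[ \prod_{i=1}^n\frac{[r+e_i(U^*)]_q}{[d_i]_q}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $F$ be as in Lemma \ref{solution}, and define $\theta\colon U\to P_r$ by $\theta(u)=\la F,u\ra$. This map is non-zero and equivariant, so its image $\Theta$ is isomorphic to $U$. Since $\dim\Theta=n$, Lemma \ref{zeros} says that a basis of $\Theta$ is a homogeneous system of parameters. It is then a regular sequence, and $\dim P/(\Theta)=r^n$.

The element $a_H$ is invariant under $w\mapsto w^{-1}$, so $a_H\theta(u)=\theta(a_Hu)=\la a_HF,u\ra$. Equation \eqref{KZ} therefore says that the Dunkl operators kill $\Theta$. Hence $(\Theta)$ is the image of a homomorphism $\Delta_c(U)\to P$, and $P/(\Theta)$ is a normalised $\HH_c$-module. By Lemma \ref{divisible} it has no non-zero proper submodule, so it is $L_c(\triv)$.

(2) This follows from (1) by \cite[Theorem 2.3]{CE}, but we can check it directly. The Koszul complex $P\otimes\wedge^\bullet U$ resolves $P/(\Theta)$. Its differential is the contraction $\iota_F$, which commutes with $P$ and $W$. By the universal property of standard modules, it remains to show that $y\cdot\iota_F\xi=0$ for $\xi\in\wedge^jU$.

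Write $U=U^{W_H}\oplus\C u_H$ as a $W_H$-module. Then $a_H$ acts by $0$ on $\wedge^\bullet U^{W_H}$ and by $e_H$ on $u_H\wedge(\wedge^\bullet U^{W_H})$, so it is a derivation of $\wedge^\bullet U$. Consequently $\iota_\lambda a_H-a_H\iota_\lambda=\iota_{a_H\lambda}$ for $\lambda\in U^*$. By equivariance, $a_H(\iota_F\xi)=\iota_F(a_H\xi)$ for the diagonal action. Now \eqref{action} and \eqref{KZ} give
\[ y\cdot\iota_F\xi=\iota_{\partial_yF}\,\xi-c\sum_{H\in\A}\frac{\alpha_H(y)}{\alpha_H}\,\iota_{a_HF}\,\xi=0. \]

(3) The space $eL_c(\triv)$ contains $1$. Any non-zero element $f$ generates it, because $e\HH_cef=e\HH_cf=eL_c(\triv)$. For the Hilbert series we follow \cite[Section 3.1]{SW}. Taking invariants in $P\otimes U\to P\to P/(\Theta)\to0$ shows that $(P/(\Theta))^W$ is the quotient of $P^W$ by the image of $(P\otimes U)^W$. The latter is a free $P^W$-module on $n$ generators, of polynomial degrees $e_i(U^*)$. Their images have degrees $r+e_i(U^*)$ and generate an ideal of finite codimension in $P^W$, a polynomial ring in $n$ variables. So they form a regular sequence, and the Hilbert series is $\prod_i(1-q^{r+e_i(U^*)})/(1-q^{d_i})$.
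\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $r=mh+1$ and $g=\id$ in Theorem \ref{general}. Then $c=m+1/h$ and $U=\Psi^m(V^*)$, and the product in part (3) is $C_W^{(m)}(q)$. As the Hilbert series of a finite dimensional graded space, it lies in $\mathbb N[q]$. \hfill$\Box$

\section{Twists}

\subsection{}
It remains to see that \eqref{phi} defines a permutation. The facts below are known, see \cite{Opd, GGOR, BC}, and the proof is a standard deformation argument.

Let $T_H\in B$ be the braid reflection with $T_H^{e_H}=\gamma_H$, and let $\zeta_H=e^{2\pi i/e_H}$. The Hecke algebra $\mathbf H_c$ is the quotient of $RB$ by the relations
\[ (T_H-1)\prod_{j=1}^{e_H-1}\bigl(T_H-\zeta_H^j\,e^{2\pi ic+t}\bigr)=0. \]
It acts on each $\widetilde M_c(U)$ by \cite[Theorem 3.6]{Opd}. If $g(e^{2\pi ic})=e^{2\pi ic'}$, then $g$ carries these relations to those of $\mathbf H_{c'}$, so ${}^g\widetilde M_c(U)$ is an $\mathbf H_{c'}$-module.

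\begin{lemma}
The permutation $\phi^g_{c,c'}$ is well defined provided that $\dim_\C\mathbf H_{c'}/t\mathbf H_{c'}\leq|W|$.
\end{lemma}

\begin{proof}
Lift each $w\in W$ to $b_w\in B$. Form the $|W|\times|W|$ matrix whose row $w$ lists the matrix entries of $b_w$ on all the $M_c(U)$. Its determinant is an entire function of $c$. It is non-zero at $c=0$, where $M_0(U)$ is the $W$-module $U^*$, so its Taylor series at every point is non-zero. Thus for every $c$ the map
\begin{equation}\label{onto}
KB\longrightarrow\prod_{U\in\irr W}\End_K\bigl(K\otimes_R\widetilde M_c(U)\bigr)
\end{equation}
is surjective. The modules $K\otimes_R\widetilde M_c(U)$ are therefore absolutely simple and pairwise non-isomorphic, and the same holds for their twists by $g$.

Let $N={}^g\widetilde M_c(U)$, and let $D$ be the image of $\mathbf H_{c'}$ in $\End_R\bigl(N\oplus\bigoplus_{U'}\widetilde M_{c'}(U')\bigr)$. Then $D$ is free of finite rank over $R$, and its rank is $\dim_\C D/tD\leq|W|$. By \eqref{onto} at $c'$, the algebra $K\otimes_RD$ is the product of the algebras $\End_K(K\otimes_R\widetilde M_{c'}(U'))$. So its simple module $K\otimes_RN$ is isomorphic to $K\otimes_R\widetilde M_{c'}(U')$ for exactly one $U'$. The map $U\mapsto U'$ is injective, hence a permutation.
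\end{proof}

\subsection{Shifts}
If $c'\in\Z$, the relations of $\mathbf H_{c'}/t\mathbf H_{c'}$ are $T_H^{e_H}=1$, so this algebra is $\C W$. Hence $\Psi=\phi^{\id}_{0,1}$ is defined without any hypothesis. For $b\in B$, the traces of $b$ on $M_c(U)$ and on $M_{c+1}(\Psi(U))$ are entire functions of $c$ with the same Taylor series at $0$, so they are equal. By iteration, $\widetilde M_c(U)$ and $\widetilde M_{c+m}(\Psi^m(U))$ have the same character for all $c$ and all $m\geq0$. As they are absolutely simple over $K$, they are isomorphic over $K$. Thus $\phi^{\id}_{c,c+m}$ is defined and equals $\Psi^m$, which is all that Theorem \ref{main} requires.

\subsection{General twists}
For arbitrary $c'$, the bound in the lemma follows from the freeness of $\mathbf H_{c'}$ of rank $|W|$. This is Hypothesis 2.4 of \cite{GG}, and it holds for every $W$ by \cite[Theorem 1.3]{Eti}.

\end{document}
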